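# A short proof of fourteenth-canonical birationality for threefolds with positive geometric genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Yu recently proved that the $m$-canonical map of a threefold of general type with $p_g>0$ is birational for all $m\ge14$. We give a much shorter proof of the case that was open before his work, in which the threefold carries a holomorphic two-form. We differentiate a canonical form along the foliation defined by the two-form, and obtain explicit pluricanonical sections from the covariants of the binary quartic. The argument for this case uses no baskets, no classification of surfaces and no computer calculation.

## 1. Introduction

We work over $\mathbb C$ and write $\varphi_m$ for the $m$-canonical map.

**Theorem 1** (Yu [Y]). *Let $X$ be a projective threefold of general type with canonical singularities and $p_g(X)>0$. Then $\varphi_m$ is birational onto its image for every $m\ge14$. The number $14$ is optimal.*

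**Earlier results.** M. Chen [C] obtained the bound $8$ when $p_g\ge2$. For $p_g=1$, Chen–Chen [CC] obtained $18$. Chen–Hu–Penegini [CHP] obtained $17$ and conjectured $14$, and Hu–Yan [HY] obtained $14$ when $P_3\ge2$. Two cases were known before the conjecture was made. Let $W$ be a smooth projective threefold of general type.

- **(A)** If $q(W)>0$, then $\varphi_6$ is birational [CCJ, Theorem 1.1].
- **(B)** If $\chi(\mathcal O_W)\le0$, then $\varphi_m$ is birational for all $m\ge14$ [CZ, Theorem 1.1].

Like Yu, we take these two cases from the literature. What remains is the following.

**Theorem 2.** *Let $W$ be a smooth projective threefold of general type with $q=0$, $p_g>0$ and $h^{2,0}>0$. Then $\varphi_{14}$ is birational.*

To my knowledge, Yu's is the only previous proof. It uses the theorems of [HY] and [CHP] and sorts the fibres of the four-canonical pencil by their invariants. It then excludes the possibilities using Langer's adjoint theorem, the structure theory of genus-two fibrations, enumerations of Reid baskets, and several differential equations.

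**What is new.** We prove Theorem 2 using only standard facts about minimal models and Kawamata–Viehweg vanishing. No result of [Y], [HY] or [CHP] is used, and no plurigenus is computed. Three ideas make this possible.

1. We construct a ring in which a canonical form can be differentiated any number of times. It supplies explicit sections $t,r,z,h$ of degrees $4,6,6,9$.
2. When $t,r,z$ are algebraically independent, the form and its first four derivatives have a Jacobian of degree $1+2+3+4+5=15$. A denominator of the fifth derivative lowers this degree to at most $14$ (Proposition 5).
3. We restrict directly to the fibres of $(t,r)$, whatever their genus. This reduces the theorem to Proposition 5 and a comparison of leading coefficients.

**Credit.** Several ideas come from [Y]: the derivation defined by the two-form, transverse components and Puiseux expansions along them, the functions $t,r,z$ (which occur there in one numerical case), and the use of Jacobians and denominators to leave a rational subfield. Lemma 3 constructs a foliated projective structure in the sense of [DG]. The ring in Section 3 imitates quasimodular forms and Rankin–Cohen brackets [Z]. The integration argument in Lemma 6 is close to [BDY, Lemma 5.2]. Lemma 8 and its numerical use are a version of M. Chen's restriction method [C], [CZ, §3]. All these steps are proved below.

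## 2. Reduction and notation

*Theorem 2 implies Theorem 1.* Pass to a resolution $W$. Since $p_g>0$, birationality of $\varphi_m$ implies that of $\varphi_{m+1}$. By (A) we may assume $q=0$. If $h^{2,0}=0$, then $\chi(\mathcal O_W)=1-p_g\le0$ and (B) applies. Otherwise Theorem 2 applies.

For optimality, take a general hypersurface $X_{28}\subset\mathbb P(1,3,4,5,14)$. It is terminal, with canonical sheaf $\mathcal O(1)$ and $p_g=1$ [IF]. Sections of degree $13$ do not involve the last coordinate. So $\varphi_{13}$ factors through the double cover $X_{28}\to\mathbb P(1,3,4,5)$ and is not birational. ∎

From now on $W$ is as in Theorem 2. Let $X$ be a terminal minimal model. Its singular set is finite, and we write $U$ for its smooth locus. We replace $W$ by higher smooth models when convenient, and assume there is a morphism $\pi:W\to X$.

Fix a nonzero holomorphic three-form $\omega$ and a nonzero holomorphic two-form $\alpha$ on $W$. Put
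$$L=\mathbb C(X),\qquad K=\operatorname{div}_X\omega,\qquad K_W=\operatorname{div}_W\omega,\qquad Q=\pi^*K.$$
The $\mathbb Q$-divisor $Q$ is effective, nef and big. We regard pluricanonical sections as functions:
$$E_m=\{f\in L:\operatorname{div}_Xf+mK\ge0\}=\{f\in L:\operatorname{div}_Wf+mQ\ge0\}.$$
Then $1\in E_m\subset E_{m+1}$. Let $L_{14}$ be the field generated by $E_{14}$. We must show that $L_{14}=L$.

Define a derivation $f\mapsto f'$ of $L$ by
$$df\wedge\alpha=f'\omega.$$
Cover $U$ by finitely many affine *charts* $V$, each with a nowhere vanishing three-form $\nu$, and write $\omega=g\nu$. Then $\delta f=gf'$ is a regular vector field on $V$. A function $f$ lies in $E_m$ exactly when $g^mf$ is regular on every chart. The identity $g^{m+2}f'=g\,\delta(g^mf)-m\,g^mf\,\delta g$ gives
$$f\in E_m\ \Longrightarrow\ f'\in E_{m+2}.\tag{1}$$

## 3. Differentiating the canonical form

Put
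$$S(g)=\frac{(\sqrt g)''}{\sqrt g}=\frac{g''}{2g}-\frac{g'^2}{4g^2}.$$

**Lemma 3.** *There is $t\in L$ such that $g^2\bigl(3t-S(g)\bigr)$ is regular on every chart.*

*Proof.* On an overlap of charts, $g$ changes to $ug$ with $u$ a unit, and
$$g^2\bigl(S(ug)-S(g)\bigr)=\frac{\delta^2u}{2u}-\frac{(\delta u)^2}{4u^2}$$
is regular. So the differences of the functions $S(g)$ form a Čech cocycle with values in $\mathcal O_U(2K)$. It suffices to show that $H^1(U,\mathcal O_U(2K))=0$.

The sheaf $\mathcal O_X(2K)$ is Cohen–Macaulay [KM, Corollary 5.25], and $X\setminus U$ has codimension three. Hence this group equals $H^1(X,\mathcal O_X(2K))$, which is zero by Kawamata–Viehweg vanishing. ∎

Fix such a $t$, and define $r,z,h\in L$ by
$$t'=4r,\qquad r'=5z-24t^2,\qquad h=r^2+4t^3-tz.\tag{2}$$

Introduce variables $s,y$ of degree one. Define a derivation $\Delta$ of $L[s^{\pm1},y]$, of degree one, by
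$$\Delta f=sf'\quad(f\in L),\qquad \Delta s=2sy,\qquad \Delta y=y^2+3ts^2.$$
On a chart put $\sigma=s/g$ and $\eta=y-\tfrac12g'\sigma$. Substitution gives
$$\Delta f=\sigma\,\delta f,\qquad \Delta\sigma=2\sigma\eta,\qquad \Delta\eta=\eta^2+g^2\bigl(3t-S(g)\bigr)\sigma^2.$$

Call an element of $L[s^{\pm1},y]$ *regular* if it lies in $\mathcal O(V)[\sigma^{\pm1},\eta]$ for every chart. The regular elements form a ring containing $s$. By Lemma 3, this ring is stable under $\Delta$. Regular elements give sections by the following rule.

**(R)** *If a regular element is homogeneous of degree $m$, and its term of highest degree in $y$ is $fs^{m-k}y^k$, then $f\in E_m$.*

Indeed, its term of highest degree in $\eta$ is $fg^{m-k}\sigma^{m-k}\eta^k$. So $fg^{m-k}$, and hence $fg^m$, is regular on each chart.

**Lemma 4.** *We have $t\in E_4$, $\ r,z\in E_6$, $\ z'\in E_8$ and $h\in E_9$.*

*Proof.* The element $x_n=\Delta^ns/(n+1)!$ is regular and homogeneous of degree $n+1$. Using (2), we compute
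$$\begin{aligned}
x_0&=s,\qquad x_1=sy,\qquad x_2=s(y^2+ts^2),\\
x_3&=s(y^3+3ts^2y+rs^3),\\
x_4&=s\bigl(y^4+6ts^2y^2+4rs^3y+(z-3t^2)s^4\bigr).
\end{aligned}\tag{3}$$
Since $\partial x_n/\partial y=nx_{n-1}$, the classical seminvariants of the binary quartic with coefficients $x_n$ do not depend on $y$. Evaluating them at $y=0$ gives
$$\begin{aligned}
x_0x_2-x_1^2&=ts^4, & x_0^2x_3-3x_0x_1x_2+2x_1^3&=rs^6,\\
x_0x_4-4x_1x_3+3x_2^2&=zs^6, & \det(x_{i+j})_{0\le i,j\le2}&=-hs^9.
\end{aligned}$$
Now apply (R), and use (1) for $z'$. ∎

The next proposition is the main step.

**Proposition 5.** *If $t,r,z$ are algebraically independent, then $L_{14}\ne\mathbb C(t,r,z)$.*

*Proof.* Suppose that $L_{14}=\mathbb C(t,r,z)$. By (3), the elements $x_0,\dots,x_4$ are algebraically independent generators of $L_{14}(s,y)$. Since $z'\in E_8\subset L_{14}$, this field is stable under $\Delta$. Thus
$$\Delta x_4=A/B,$$
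where $A,B\in\mathbb C[x_0,\dots,x_4]$ are coprime and weighted homogeneous.

*The denominator $B$ is not constant.* Otherwise $\Delta x_4$ would be a polynomial of degree $6$ in variables of degrees at most $5$. Each monomial would have at least two factors, and so would be divisible by $s^2$ in $L[s,y]$. But $\Delta x_4\equiv6sy^5\pmod{s^2}$.

Choose an irreducible factor $P$ of $B$ and an index $i$ with $P_i=\partial P/\partial x_i\ne0$. Put
$$\Theta=\bigwedge_{j\ne i}dx_j,\qquad \Psi=\frac{dP}{P}\wedge\Theta=\pm\frac{P_i}{P}\,dx_0\wedge\dots\wedge dx_4.$$

*The form $\Psi$ has no poles on the smooth fivefolds $\widetilde V=\operatorname{Spec}\mathcal O(V)[\sigma^{\pm1},\eta]$.* Let $D\subset\widetilde V$ be a prime divisor on which $P$ vanishes. Since $\Delta x_4$ is regular, $A=B\,\Delta x_4$ also vanishes on $D$. So $(x_0,\dots,x_4)$ maps $D$ into $\{P=A=0\}\subset\mathbb C^5$, which has dimension three. The four-form $\Theta$ therefore restricts to zero on $D$. Now $\Psi$ has at most a simple pole along $D$, and its residue is a multiple of $\Theta|_D$. So it has no pole.

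Next consider the form
$$\Omega=s^{-2}\,\omega\wedge ds\wedge dy=\sigma^{-2}\,\nu\wedge d\sigma\wedge d\eta.$$
It has neither zeros nor poles on any $\widetilde V$. Put $J=(dt\wedge dr\wedge dz)/\omega\in L^*$. By (3), we have $dx_0\wedge\dots\wedge dx_4=s^{15}J\,\Omega$. Hence
$$\Psi/\Omega=\pm J\,s^{15}P_i/P$$
is a nonzero regular element, homogeneous of degree $15-(i+1)\le14$.

By (R), its leading coefficient lies in $E_{14}$. This coefficient is $J$ times a nonzero element of $L_{14}$, so $J\in L_{14}$. Thus $\omega=J^{-1}dt\wedge dr\wedge dz$ is the pullback of a nonzero rational three-form on $\mathbb P^3$ under the generically finite map $(t,r,z)$. That form is square-integrable, because $\omega$ is. It is therefore holomorphic, which is impossible on $\mathbb P^3$. ∎

## 4. The poles of $t$

Let $T$ be a component of $K$, of multiplicity $\ell\ge1$. Call $T$ *tangent* if $\alpha$ restricts to zero on it, and *transverse* otherwise. Equivalently, $\delta$ is tangent or transverse to $T$ at a general point.

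If $T$ is tangent, then $\operatorname{ord}_Tf'\ge\operatorname{ord}_Tf-\ell$ for every $f$. So Lemma 3 gives
$$\operatorname{ord}_Tt\ge-2\ell,\qquad \operatorname{ord}_Tr\ge-3\ell.\tag{4}$$

If $T$ is transverse, take the integral curve of $\delta$ through a general point of $T$. Choose a parameter $\zeta$ on it, vanishing on $T$, with $\delta=d/d\zeta$. The function $\tau=\int_0^\zeta g\,d\zeta$ vanishes to order $\ell+1$. On this curve, rational functions become Puiseux series in $\tau$, and $f'=df/d\tau$.

The leading term of $\sqrt g$ is a multiple of $\tau^\varepsilon$, where $\varepsilon=\ell/(2\ell+2)\in(0,\tfrac12)$. Thus $S(g)\sim\varepsilon(\varepsilon-1)\tau^{-2}$, while $g^{-2}=o(\tau^{-2})$. By Lemma 3,
$$t=\gamma\tau^{-2}+\text{higher terms},\qquad\gamma\ne0.\tag{5}$$

**Lemma 6.** *There is a transverse component, and $t,r$ are algebraically independent.*

*Proof.* The pairing $D\mapsto\int_D\alpha\wedge\bar\alpha$ on divisors of $W$ depends only on the cohomology class of $D$. It is nonnegative on effective divisors and positive on ample ones. It is therefore positive on the big divisor $Q$.

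The pairing vanishes on every $\pi$-exceptional prime divisor $D$. Indeed, $X$ has rational singularities, so $[\bar\alpha]\in H^2(W,\mathcal O_W)$ comes from $H^2(X,\mathcal O_X)$. Its pullback to a resolution of $D$ then factors through $H^2(\pi(D),\mathcal O)=0$. Hence some component of $K$ is transverse, and (5) gives $t'\ne0$.

Resolve $t$ and let $W\to\Gamma$ be its Stein factorization. Since $q=0$, we have $\Gamma\cong\mathbb P^1$. Suppose that $r$ is algebraic over $\mathbb C(t)$. Then $\theta=dt/t'$ is a nonzero rational one-form on $\Gamma$, and $\omega=\theta\wedge\alpha$. The integral $I$ of the closed form $\alpha\wedge\bar\alpha$ over a smooth fibre does not depend on the fibre. By Fubini's theorem,
$$0<\int_W|\omega\wedge\bar\omega|=I\int_\Gamma|\theta\wedge\bar\theta|<\infty.$$
So $\theta$ is square-integrable, hence holomorphic. This is impossible on $\mathbb P^1$. ∎

**Lemma 7.** *Suppose that $t''=\beta t'+\phi(t)$, with $\beta\in\mathbb C$ and $\phi$ a rational function. Then there are constants $\lambda_i$ such that*
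$$\tilde h=r^2+\lambda_1t^3+\lambda_2tr+\lambda_3t^2+\lambda_4r$$
*satisfies $t\tilde h\in E_8$.*

*Proof.* Substituting (5) shows that $\phi(t)=\kappa t^2+O(t)$ as $t\to\infty$, with $\kappa\gamma=6$. In particular, $\gamma$ is the same for all transverse components and all the integral curves above.

Suppose two Puiseux solutions with leading term $\gamma\tau^{-2}$ first differ at the exponent $p>-2$. Subtracting their equations gives $p(p-1)=2\kappa\gamma=12$, so $p=4$. Thus all the expansions (5), together with their conjugates, agree below the exponent $4$. It follows that
$$t=e(\tau)+O(\tau^4)$$
for a single Laurent polynomial $e$ with integral exponents.

Consequently $r^2,t^3,tr,t^2,r$ have polar parts that are fixed polynomials in $\tau^{-1}$, of degrees $6,6,5,4,3$. Choose the $\lambda_i$ successively so that $\tilde h=O(\tau^{-2})$. Then $t\tilde h=O(\tau^{-4})$, so its pole along a transverse component has order at most $4(\ell+1)\le8\ell$. Along a tangent component, (4) gives the same bound $8\ell$. There are no poles outside $K$. ∎

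## 5. Restriction to the fibres of $(t,r)$

Choose $W$ so that $t$ and $r$ are morphisms to $\mathbb P^1$. By Lemma 6, a general fibre of $(t,r)$ is a smooth curve, possibly disconnected. Its components have a common genus $g_0$ and a common $Q$-degree $\xi>0$. Since $W$ is of general type, $g_0\ge2$.

Write $D_1\succeq D_2$ if $D_1-D_2$ is numerically equivalent to an effective $\mathbb Q$-divisor. Write $(f)_\infty$ for the polar divisor of a function $f$.

Let $F$ be a general fibre of $t$, or a component of one. Let $C$ be a general fibre of $r|_F$, or a component of one.

**Lemma 8.** *Suppose there are rational numbers $a,b\ge0$ and a nef $\mathbb Q$-divisor $M$ on $W$ such that, for general $F$ and $C$,*
$$aQ\succeq F+M,\qquad (bQ+M)|_F\succeq C.\tag{6}$$
*Put $c=a+b$. For each integer $n>c$, the restriction $E_{n+1}|_C$ contains $H^0(C,\mathcal O_C(D))$ for a divisor $D$ whose degree on every component of $C$ is at least*
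$$2g_0-2+(n-c)\xi.$$

*Proof.* Fix an effective $Z\equiv aQ-F-M$. Blow up so that $Q+Z$ has simple normal crossing support, which preserves (6). Then choose $F$ general. Next fix an effective $Z_1\equiv(bQ+M)|_F-C$, and then choose $C$ general.

The divisor $nQ-Z-F\equiv(n-a)Q+M$ is nef and big. By Kawamata–Viehweg vanishing, the restriction map
$$H^0\bigl(W,K_W+\lceil nQ-Z\rceil\bigr)\longrightarrow H^0\bigl(F,K_F+\lceil nQ-Z\rceil|_F\bigr)$$
is surjective, where $K_F=K_W|_F$. Pushing forward to $X$ shows that its source lies in $E_{n+1}$. Its target contains $H^0(F,K_F+\lceil N\rceil)$, where $N=(nQ-Z)|_F-Z_1$.

The divisor $N-C\equiv(n-c)Q|_F$ is nef and big on each component of $F$. On a surface, the vanishing theorem needs no normal crossing hypothesis [S]. So $H^0(F,K_F+\lceil N\rceil)$ surjects onto $H^0(C,\mathcal O_C(D))$, where $D=(K_F+\lceil N\rceil)|_C$. On each component of $C$, the degree of $K_F$ is $2g_0-2$, and that of $\lceil N\rceil$ is at least $(n-c)\xi$. ∎

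## 6. Proof of Theorem 2

Assume that $L_{14}\ne L$.

### Step 1. Numerical consequences

Since $t\in E_4$, we have $4Q\ge(t)_\infty$. On a general fibre $t=t_0$, the function $r^2$ agrees with $h+t_0z-4t_0^3\in E_9$. Therefore
$$Q|_F\ge\tfrac29\,(r|_F)_\infty.\tag{7}$$

First apply Lemma 8 to the whole fibres, with $(a,b,M)=(4,\tfrac92,0)$ and $n=13$. The divisor $D$ has degree greater than $2g_0-2$ on every component, so it has a nonzero section there. Hence, for each component, some element of $E_{14}$ vanishes identically on all the other components but not on that one. Also $1,t,r\in E_{14}$. So $\varphi_{14}$ separates the general fibres of $(t,r)$ and their components. It must therefore fail to be birational on a general component.

From now on $F$ and $C$ are irreducible. Call $c=a+b$ *admissible* if (6) holds for some nef $M$ on some model $W$. We claim that
$$\text{every admissible }c\text{ satisfies}\quad(13-c)\,\xi\le2\quad\text{and}\quad c\ge7.\tag{8}$$

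If the first inequality failed, Lemma 8 with $n=13$ would give $\deg D\ge2g_0+1$. Then $\varphi_{14}$ would be birational on $C$, which we have excluded.

For the second, take any $n$ with $(n-c)\xi>1$. Then $\deg D\ge2g_0$, so $|D|$ is base point free. Since its sections lie in $E_{n+1}|_C$, we get $D\le(n+1)Q|_C$. Thus
$$(n+1)\xi\ge2+\lceil(n-c)\xi\rceil.$$
Taking $n$ large gives $(c+1)\xi\ge2$. If $c<7$, then $\xi>\frac14$. We may then take $n=11$, which gives $\xi\ge\frac13$. But then $(13-c)\xi>2$, a contradiction. This proves (8).

Suppose a general fibre of $t$ has $e_1$ components, and a general fibre of $r|_F$ has $e_2$ components. By (7), the number $\frac4{e_1}+\frac9{2e_2}$ is admissible. So (8) forces $e_1=e_2=1$, and then gives
$$\xi\le\tfrac49.$$
In particular, the general fibre of $(t,r)$ is connected, so $\mathbb C(t,r)$ is algebraically closed in $L$.

### Step 2. The function $z$ lies in $\mathbb C(t,r)$

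Otherwise $t,r,z$ are algebraically independent. Since $z\in E_6$,
$$[L:\mathbb C(t,r,z)]=\deg(z|_C)\le6\xi<3.$$
The inclusions $\mathbb C(t,r,z)\subset L_{14}\subsetneq L$ then force $L_{14}=\mathbb C(t,r,z)$. This contradicts Proposition 5.

Thus $z\in\mathbb C(t,r)$. By (2), also
$$z'=4r\,\frac{\partial z}{\partial t}+(5z-24t^2)\frac{\partial z}{\partial r}\ \in\ \mathbb C(t,r).\tag{9}$$

### Step 3. Two restrictions on sections in $\mathbb C(t,r)$

**(i)** *Every $f\in E_8\cap\mathbb C(t,r)$ is a polynomial in $r$ over $\mathbb C(t)$, of degree at most two.*

If $f$ is not a polynomial in $r$, then on a general $F$ it has a pole along a fibre of $r|_F$ over a finite value. That fibre is disjoint from $(r|_F)_\infty$, so (7) gives
$$Q|_F\succeq\left(\tfrac18+\tfrac29\right)C=\tfrac{25}{72}\,C.$$
If $f$ is a polynomial of degree at least three, then $Q|_F\succeq\frac38C$. Both coefficients exceed $\frac13$. In either case (6) holds with $a=4$, $b<3$ and $M=0$, contrary to (8).

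**(ii)** *Let $(d,m)$ be $(1,6)$ or $(2,9)$. If $f_1,f_2\in E_m\cap\mathbb C(t)[r]$ have degree at most $d$ in $r$, then their coefficients of $r^d$ are linearly dependent over $\mathbb C$.*

Suppose not, and fix a general $t_0$. Some linear combination $f$ of $f_1,f_2$ has a nonzero coefficient of $r^d$ that vanishes at $t_0$. Subtracting a constant linear combination of $1,\dots,r^{d-1}\in E_6$, we may assume that $f$ vanishes on the prime divisor $F_0=\{t=t_0\}$.

Put $u=f/(t-t_0)$ and $G=mQ-(t)_\infty$. Then
$$G\ge0,\qquad G+\operatorname{div}u=mQ+\operatorname{div}f-F_0\ge0.$$
Pull both inequalities back to a model on which $u$ is a morphism. There they give $G\ge(u)_\infty$, and the divisor $M=\frac1d(u)_\infty$ is nef. Since $u$ has degree $d$ in $r$, we have $M|_F\equiv C$ for general $F$.

From $mQ\succeq F+dM$ and $4Q\succeq F$ we obtain
$$\frac{m+4(d-1)}{d}\,Q\succeq F+M.$$
So (6) holds with $b=0$ and with $a=6$ or $a=\frac{13}2$. This contradicts (8).

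### Step 4. Comparing leading coefficients

By (i), we can write $z=z_2r^2+z_1r+z_0$ with $z_j\in\mathbb C(t)$. Statement (i) also applies to $z'\in E_8$, so the coefficient of $r^3$ in (9) vanishes:
$$4\,\frac{dz_2}{dt}+10z_2^2=0.$$

Suppose that $z_2\ne0$. Then $\frac{d}{dt}(1/z_2)=\frac52$. On the other hand, the coefficients of $r^2$ in $z,h\in E_9$ are $z_2$ and $1-tz_2$. By (ii), their ratio $1/z_2-t$ is constant, so $\frac{d}{dt}(1/z_2)=1$. This contradiction shows that $z_2=0$.

Now (ii), applied to $r,z\in E_6$, shows that $z_1$ is constant. By (2),
$$t''=5z_1t'+20z_0(t)-96t^2.$$
Lemma 7 therefore gives $t\tilde h\in E_8\subset E_9$. The functions $h$ and $t\tilde h$ are quadratic in $r$, with leading coefficients $1$ and $t$. This contradicts (ii).

Hence $L_{14}=L$. This proves Theorem 2, and with it Theorem 1. ∎

## References

[BDY] P. Bie, P. Du, Z. Yu, *The minimum canonical volume of threefolds of general type*, arXiv:2611.12786.

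[C] M. Chen, *Canonical stability of 3-folds of general type with $p_g\ge3$*, Internat. J. Math. 14 (2003), 515–528.

[CC] J. A. Chen, M. Chen, *Explicit birational geometry of 3-folds and 4-folds of general type, III*, Compos. Math. 151 (2015), 1041–1082.

[CCJ] J. A. Chen, M. Chen, Z. Jiang, *On 6-canonical map of irregular threefolds of general type*, Math. Res. Lett. 20 (2013), 33–39; arXiv:1206.2804.

[CHP] M. Chen, Y. Hu, M. Penegini, *On projective 3-folds of general type with small positive geometric genus*, arXiv:1710.07799.

[CZ] M. Chen, K. Zuo, *Complex projective 3-fold with non-negative canonical Euler–Poincaré characteristic*, Comm. Anal. Geom. 16 (2008), 159–182; arXiv:math/0609545.

[DG] B. Deroin, A. Guillot, *Foliated affine and projective structures*, arXiv:2104.04878.

[HY] Y. Hu, J. Yan, *On the pluricanonical map of projective 3-folds of general type with $P_3\ge2$*, arXiv:2412.08926.

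[IF] A. R. Iano-Fletcher, *Working with weighted complete intersections*, in: Explicit Birational Geometry of 3-folds, LMS Lecture Note Series 281, Cambridge University Press, 2000, 101–173.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[S] F. Sakai, *Weil divisors on normal surfaces*, Duke Math. J. 51 (1984), 877–887.

[Y] Z. Yu, *Fourteenth-canonical birationality of threefolds with positive geometric genus*, arXiv:2611.12717.

[Z] D. Zagier, *Modular forms and differential operators*, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 57–75.
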